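# Algebraic solutions of the Jimbo–Miwa–Ueno equations in every rank and genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diarra and Loray classified the non-classical algebraic isomonodromic deformations of irregular rank two connections on $\mathbb P^1$. We treat irreducible connections of any rank, on curves of any genus, whose irregular poles have regular semisimple leading terms. Algebraic solutions with non-trivial Stokes matrices exist only in genus $0$. When the total Poincaré rank $K$ is at least $2$, we list them all. They have $K\le3$ and rank at most $4$, and exactly eight have rank greater than two.

## 1. Introduction

### Previous results

For Fuchsian connections of rank two on $\mathbb P^1$, the classification of algebraic isomonodromic deformations was completed by Lisovyy–Tykhyy [LT], Lam–Landesman–Litt [LLL] and Bronstein–Maret [BM]. In rank $r$ and genus $g$, Landesman and Litt [LL] proved that the monodromy of such a deformation is finite if $r<\sqrt{g+1}$.

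In the irregular case, Diarra and Loray [DL] proved that irregular Garnier systems with at least two times have exactly three non-classical algebraic solutions. Komyo [Ko] made the third one explicit. Their proof rests on the structure theorem of Loray–Pereira–Touzet [LPT], which is specific to rank two. I know of no earlier classification for irregular connections of arbitrary rank.

### Setting

Let $C$ be a smooth projective complex curve of genus $g$. Let $a=\{a_j\}\neq\emptyset$ and $b$ be disjoint finite subsets, and put $C^\circ=C\setminus(a\cup b)$. A connection means an algebraic flat bundle on $C^\circ$, so we work up to birational gauge transformations.

A connection $V$ of rank $r\ge2$ is of *JMU type* [JMU] if:

- it is regular singular on $b$;
- its exponential factors at $a_j$ are $e^{q_{j,1}},\dots,e^{q_{j,r}}$, where the $q_{j,i}$ are unramified polar parts of order at most $k_j$, all of whose differences have order exactly $k_j\ge1$.

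Put $Q=(q_{j,i})$, $D=\sum k_ja_j$ and $K=\deg D$. As in the $\mathrm{SL}_2$ case, we normalise $\sum_iq_{j,i}=0$. In genus $0$ a twist always achieves this.

An *algebraic solution* is an algebraic family of pointed curves over an irreducible base, with an algebraic flat bundle on the total space of the punctured curves. The fibres must be of JMU type with fixed $k_j$, and a general $(C,a,b,Q)$ must occur. This is the description used in [DL, §5]. The fibres all have the same monodromy and Stokes data. The solution is *irreducible* if its general fibre $V$ is.

We identify solutions that lie on the same isomonodromy leaf or differ by a rank one twist. In genus $0$, let $n$ be the number of points of $b$ with non-scalar monodromy. The other points of $b$ can be removed by a twist.

### The result

**Theorem.** *Consider an irreducible algebraic solution of any rank $r\ge2$.*

1. *We have $g\le1$. If $g=1$, then $V$ is the direct image of a rank one connection under an isogeny, so its Stokes matrices are trivial. Such solutions exist in every rank.*
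2. *For $g=0$, the solutions with trivial Stokes matrices are exactly the irreducible direct images, of JMU type, of rank one connections under maps $\mathbb P^1\to\mathbb P^1$ branched only over $b$.*
3. *For $g=0$ and $K\ge2$, the solutions with non-trivial Stokes matrices are those in the table. For each partition $(k_j)$ of $K$, each type gives exactly one solution, except that the Weber type gives a one-parameter family.*

| $K$ | $r$ | $n$ | type | projective monodromy at the Fuchsian point |
|---|---|---|---|---|
| 3 | 2 | 0 | $A_2$ | |
| 2 | 2 | 0 | Weber | |
| 2 | 2 | 1 | $A_2$ | order $3$ |
| 2 | 3 | 0 | $T_+$, $T_-$ | |
| 2 | 3 | 1 | $A_3$ | $\mathrm{diag}(1,1,-1)$ |
| 2 | 4 | 0 | $D_4(a_1)$ | |

The Weber type has the Stokes structure of an irreducible Weber equation. For the other types the formal monodromies are scalar, and in a common basis the Stokes matrices at $a_j$ are $S_+,S_-$ repeated $k_j$ times. For $A_2$, $A_3$ and $D_4(a_1)$ we have $S_+=1+U$ and $S_-=1-U^{T}$, with respectively
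$$U=E_{12},\qquad U=E_{13}+E_{23},\qquad U=E_{12}+E_{13}+E_{24}-E_{34}.$$
For $T_\pm$, with $t=e^{\pm i\pi/3}$,
$$S_+=\begin{pmatrix}1&1&t\\0&1&1\\0&0&1\end{pmatrix},\qquad S_-=\begin{pmatrix}1&0&0\\-1&1&0\\t&-1&1\end{pmatrix}.$$

**What is new.** The rank two lines are known. The three solutions of [DL] are the $A_2$ entries with partitions $(1,1)$, $(2,1)$ and $(1,1,1)$. The new content is the classification in all ranks $r\ge3$, and the genus bound, which does not depend on the rank. Two of the eight higher rank solutions, namely $T_\pm$ with one pole, belong to a known $3\times3$ Lax pair for Painlevé IV [JKT]. The proof of completeness uses neither [LPT] nor [DL].

**Scope.** The hypothesis $K\ge2$ in (3) is necessary. The integrals $\int e^{xp(z)}dz$ with $\deg p=r+1$ give solutions with $K=1$ and non-trivial Stokes matrices in every rank (cf. [Du]). Unlike [DL], we do not treat ramified poles.

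**Method.** We scale $Q$ to $\lambda Q$ and let $\lambda\to\infty$. Algebraicity yields an algebraic function $f$ on $C$, and a Stokes structure fixed by the braid monodromy of the branches of $f$ (§3). Degenerating $f$ shows that this property passes to principal minors of the Stokes data (§5). This allows an induction on the rank (§6).

We will use the following remark.

**(F)** *A subconnection $W$ of a very general fibre extends to a flat subbundle after a generically finite base change.*

Indeed, $W$ is determined by its set of exponents at $a_1$, so it is defined over the algebraic closure of the function field of the base. Differentiating along the base gives a horizontal map $W\to V/W$. This map vanishes because the two sides have no exponent in common.

## 2. Stokes structures

Let $z_1,\dots,z_r\in\mathbb C$ be distinct. A *Stokes structure of type $z$* on an $r$-dimensional space $L$ consists of subspaces $L_i(\theta)$, $\theta\in\mathbb R$, such that locally in $\theta$ there is a basis with
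$$L_i(\theta)=\operatorname{span}\{e_j:\ j=i\ \text{ or }\ \operatorname{Re}\,e^{-\sqrt{-1}\theta}(z_j-z_i)<0\}.$$
Families are defined in the same way, locally in the parameter and in $\theta$. We use the following standard facts [B, BT, Mo, S]. They are usually stated on a circle, and their proofs are the same on its universal cover.

**(S1) Transport.** Along a path of configurations, a structure extends uniquely to a family on the fixed space $L$. The result, its *transport*, depends only on the homotopy class of the path. Rotating $z$ amounts to shifting $\theta$.

**(S2) Multipliers.** One basis works on any interval of length $\pi$ with general endpoints. Comparing these bases for successive intervals gives the Stokes factors. If no three $z_i$ are collinear, these are matrices $1+m_{ij}(\theta)E_{ij}$, one for each $\theta$ with $z_j-z_i\in\mathbb R_{>0}e^{\sqrt{-1}\theta}$. The multipliers $m_{ij}(\theta)$, up to diagonal conjugation, determine the structure.

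Transport preserves ordered products of Stokes factors. Thus $m_{ij}$ is constant, except that it changes by $\pm m_{ik}m_{kj}$ when $z_k$ crosses the segment $[z_i,z_j]$.

Substructures correspond to *closed* sets $A$ of indices, meaning that $m_{ij}=0$ for $j\in A$, $i\notin A$. They are preserved by transport. An irreducible structure has only scalar automorphisms. A structure is *split* if all its multipliers vanish.

**(S3) Clusters.** The above extends, with block multipliers, to configurations $z^0$ with repeated entries. If $z$ is near $z^0$, we call the blocks of $z^0$ *clusters* of $z$. A structure $\mathcal S$ of type $z$ induces a *coarse* structure of type $z^0$. For each cluster $I$ it also induces a *minor* $\mathcal S_I$ on a subquotient of $L$, with multipliers $(m_{ij})_{i,j\in I}$.

These operations commute with transport as long as the clusters persist. In general position, sliding $z_l$ straight towards a cluster $I$ does not change the multipliers between $l$ and $I$.

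**(S4) Asymptotics.** Suppose a flat connection splits formally into rank one pieces along a normal crossing divisor. Suppose also that the differences of its exponents are units times one monomial, with a pole along each component of the divisor. Then, locally on the real blow-up, one basis of horizontal sections splits all the growth filtrations.

**Rank two.** A rank two structure is a sequence of lines $(\ell_p)_{p\in\mathbb Z}$ with $\ell_p\ne\ell_{p+1}$. A half-turn of $z_1-z_2$ shifts $p$ by one. The lines have generators with $v_{p+1}=v_{p-1}+m_pv_p$, where the $m_p$ are alternately the $m_{12}$ and the $m_{21}$.

- Period $2$ means split. The same holds with two blocks: a structure fixed by a full turn is split (compare [CDG]).
- Period $3$ means $m_pm_{p+1}=-1$ for all $p$. This is type $A_2$.
- An irreducible structure of period $4$ consists of four distinct lines. This is the *Weber type*. It depends on a cross-ratio.

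## 3. The scaling limit

We begin with an elementary rigidity lemma.

**Lemma 1.** *Let $h(X)$ be an algebraic function. Suppose $h$ and $h'$ are locally bounded on $\mathbb C^*$, $h$ is bounded near $0$, and each branch at $\infty$ has the form $uX^k+O(1)$, where $k\geq1$ is fixed and $u\in\mathbb C$. Then each branch equals $uX^k+c$.*

*Proof.* The algebraic function $kh-Xh'$ has no poles, so it is constant on each component. $\square$

A *scaling family* is a flat bundle $\mathcal V$ on $C^\circ\times B$, with $B$ a curve, whose fibres are of JMU type with exponents $\lambda Q$. Here $\lambda$ is a non-constant function on $B$, and the general fibre is assumed irreducible. An irreducible algebraic solution gives a scaling family for very general $(C,a,b,Q)$: take a curve in its base above the line $\{\lambda Q\}$. After a finite base change, $\lambda=s^{-e}$ for a local parameter $s$ at a boundary point of $B$.

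Let $\pi:\Sigma\to C$ be a finite cover, with $\Sigma$ smooth and possibly disconnected. Let $f$ be a rational function on $\Sigma$. Write $f_i$ for its branches and $f'=df/dx$, where $x$ is a local coordinate on $C$.

Two points of a fibre are *linked* if they lie over $C^\circ$ and have the same $f$ and $f'$, or if they lie over $b$ and have the same $f$. Let $\Lambda$ be $\Sigma$ with linked points identified. A *turning point* is a point of $C\setminus a$ where two of the $f_i$ agree.

**Proposition 2.** *A scaling family determines $(\Sigma,f)$, with $\deg\pi=r$, such that:*

(a) *$\pi$ is unramified over $a$, the polar parts of $f$ there are $Q$, and $f$ has no other poles;*

(b) *$f'$ has no poles over $C^\circ$;*

(c) *$\Lambda$ is connected;*

(d) *off the turning points, growth as $s\to0$ defines a family $\mathcal S$ of Stokes structures of type $(f_i(x))$ on the local system of $V$. The Stokes structure of $V$ at each $a_j$, unrolled over $\mathbb R$, is a transport of $\mathcal S$.*

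*Proof.* **Step 1: lattices.** Apply the Levelt–Turrittin theorem along $s=0$, ramifying $s$ if necessary. It gives exponents $\varphi_i\in s^{-1}\overline{\mathbb C(C)}[s^{-1}]$, and the decomposition is compatible with differentiation along $C$. Let $\mu$ be the largest pole order in $s$ of the $\varphi_i$, and $\nu$ that of the $d_C\varphi_i$.

Take the canonical lattices [Ma] at the generic points of $s=0$ and of $(a\cup b)\times B$. They define a reflexive, hence locally free, extension $E$ of $\mathcal V$ near $C\times\{0\}$. It carries operators
$$R=-s^\nu\nabla_C:E\to E\otimes\Omega^1_C(D+a+b),\qquad P=s^{\mu+1}\nabla_s:E\to E(D).$$
Let $\xi$ be a coordinate at $a_j$, and put $k=k_j$. In any local frame of $E$, the matrix of $-s^e\xi^{k+1}\nabla_\xi$ has characteristic polynomial
$$\prod_i\bigl(y-\xi^{k+1}q_{j,i}'(\xi)\bigr)\pmod{\xi^k}.\tag{1}$$
Its roots at $\xi=0$ are distinct, so $\nu\ge e$.

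Let $h_i$ be the coefficient of $s^{-\nu}$ in $\varphi_i$. The reduction of $R$ modulo $s$ is $\mathcal O_C$-linear, with eigenvalues $dh_i$. Hence $h_i'$ has no poles over $C^\circ$, and $h_i$ has no poles outside $a$. If $\nu=e$, then (1) and Hensel's lemma give $h_i=q_{j,i}+O(1)$ at $a_j$.

**Step 2: $\nu=e$.** Suppose $\nu>e$. Some $h_i$ is non-constant, so it has a pole over some $a_j$. For rational $p>0$, substitute $\xi=s^pX$ and repeat Step 1 along the $X$-line $s=0$. We obtain an order $\nu(p)\ge e+kp$ and algebraic functions $h_i^p(X)$. These functions and their derivatives are locally bounded on $\mathbb C^*$. Put $\nu(0)=\nu$.

Choose a cyclic vector, with scalar operator $\vartheta^r+\sum\alpha_i\vartheta^{r-i}$, where $\vartheta=\xi\partial_\xi$. Let $v_p$ be the monomial valuation with $v_p(s)=1$ and $v_p(\xi)=p$. The characteristic polynomial of the reduction of $s^{\nu(p)}\vartheta$ is independent of the stable lattice. Computing it in the companion lattice, as in [Ka, §11], gives
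$$\nu(p)=\max_i\,\bigl(-v_p(\alpha_i)/i\bigr).$$
Moreover, the leading forms of the $\alpha_i$ attaining the maximum are, up to sign, the non-zero elementary symmetric functions of the $X\,dh^p_i/dX$.

So $\nu(p)$ is continuous and piecewise affine. Let $\sigma_+$ and $\sigma_-$ be its right and left slopes at $p>0$. Then $\max_i|X\,dh_i^p/dX|$ has order $|X|^{-\sigma_+}$ at $0$ and $|X|^{-\sigma_-}$ at $\infty$. The symmetric functions are Laurent polynomials, so $\sigma_-\le\sigma_+$ and $\nu(p)$ is convex.

The right slope at $0$ is positive, because some $h_i$ has a pole at $a_j$. For large $p$, the Newton polygon at $\xi=0$ gives $\nu(p)=e+kp$. At the smallest $p$ where this equality holds, we therefore have $p>0$ and $0<\sigma_-<k$.

At this $p$ the $h_i^p$ are bounded at $\infty$. By the end of Step 1, $h_i^p=u_iX^{-k}+O(1)$ at $0$, where $u_i$ is the leading coefficient of $q_{j,i}$. Lemma 1, in the variable $1/X$, gives $h_i^p=u_iX^{-k}+c_i$. So $\sigma_-=k$, a contradiction.

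Thus $\nu=e$. Put $f_i=h_i$, and let $\Sigma$ be the normalisation of the curve $\prod(w-f_i)=0$. This proves (a) and (b).

**Step 3: splitting.** Suppose $\Sigma$ is the disjoint union of two non-empty parts. Let $\Pi=\sum\Pi_ps^p$ be the corresponding horizontal formal projector over $\mathbb C(C)$. Suppose that at each $x_0\in C$ the reduction $T_0$ of some combination $T$ of $P$ and $R$ has disjoint spectra on the two parts. At $a_j$ this always holds, with $T=s^e\xi^{k+1}\nabla_\xi$.

Then $\Pi_0$ is a spectral projector of $T_0$, so it is regular at $x_0$. The equation $\Pi^2=\Pi$ determines the diagonal blocks of $\Pi_p$ from lower terms. The equation $[T,\Pi]=0$ determines the other blocks, on which $\operatorname{ad}T_0$ is invertible at $x_0$. So every $\Pi_p$ is regular at $x_0$.

By the theorem on formal functions, $\Pi$ is a horizontal idempotent of $E$ over $C\times\operatorname{Spec}\mathbb C[[s]]$. This contradicts the irreducibility of the general fibre.

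If $\mu>e$, the coefficients of $s^{-\mu}$ in the $\varphi_i$ are constants. The argument above, with $T=P$, shows that they are all equal, and a twist by the exponential of a function of $s$ removes them. So we may assume $\mu=e$. The joint spectrum of the reductions of $P$ and $R$ is then $(ef_i,df_i)$, and the same argument proves (c).

**Step 4.** At a point $(x_0,0)$ with $x_0\in C^\circ$ not a turning point, the reduction of $P$ has distinct eigenvalues. At $(a_j,0)$ the same holds for the leading term of $R$. The recursion of Step 3 therefore diagonalises $\mathcal V$ formally along the polar divisor. The differences of exponents are units times $s^{-e}$ in the first case, and units times $s^{-e}\xi^{-k}$ in the second. Now (S4), with $\theta=-\arg\lambda$, gives (d). $\square$

## 4. Consequences of genericity

Let $k_0$ be a countable algebraically closed field of definition of $(C,a,b)$ and of the local coordinates. We choose $Q$ with its free coefficients algebraically independent over $k_0$.

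A derivation $\delta$ of $\mathbb C$ over $k_0$ extends to $\mathbb C(C)$, killing $k_0(C)$. It then extends uniquely to rational functions on $\Sigma$. On a Puiseux expansion in a coordinate $x\in k_0(C)$ it acts by
$$\delta\sum c_\alpha(x-x_0)^\alpha=\sum\delta(c_\alpha)(x-x_0)^\alpha-\delta(x_0)\frac{d}{dx}\sum c_\alpha(x-x_0)^\alpha.$$
Here $\delta(x_0)=0$ on $a\cup b$. By Proposition 2(a),(b) we conclude:
$$\delta f\text{ has polar parts }\delta Q,\text{ has no other poles, and agrees at linked points.}\tag{2}$$

**Proof of Theorem (1).** Let $g\ge1$. The function $\sum f_i$ has no poles, so we may assume it is $0$. Let $p_1,\dots,p_r$ be the points over $a_1$. By (2), for each $i\ne j$ some $\delta f$ has polar divisor exactly $p_i+p_j$. No component of $\Sigma$ is rational, so $\Sigma$ is connected.

If $r\ge3$, then $h^0(p_1+p_2+p_3)\ge3$. So $\Sigma$ has genus $1$ and $\pi$ is an isogeny.

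If $r=2$, let $h=\delta f$ be such a function. Then $h^2$ is a function on $C$ with polar divisor $2a_1$. Since $a_1$ is general, $g=1$. Either $\pi$ is an isogeny, or it is branched at two points with $c_1+c_2\sim2a_1$.

In the second case, the anti-invariant functions with poles at most $\pi^*D$ form the space $h\cdot H^0(C,D-a_1)$. By (2) this space has dimension at least $K$. Hence $K=1$ and $f$ is a multiple of $h$. Proposition 2(b) then forces $c_1,c_2\in b$, which contradicts the generality of $(a,b)$.

So $\pi$ is an isogeny. The trace-zero functions with poles at most $\pi^*D$ form the space $\bigoplus_{\chi\ne1}H^0(C,\eta_\chi(D))$. Here $\chi$ runs over the characters of the deck group, and $\eta_\chi$ is a torsion line bundle. This space maps isomorphically onto the trace-zero polar parts, so $f$ is a generic element of it.

Let $\tau\ne1$ be a deck transformation. Then $f-\tau^*f$ has only simple zeros, none of them over $b$. Indeed, this open condition holds for a general section of $\eta_\chi(D)$ with $\chi(\tau)\ne1$. For $K\ge2$ the reason is that this bundle has no base points. For $K=1$ the unique zero differs from $a_1$ by a torsion point, so it is not in $b$.

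Thus the $r$ sheets for $\pi^*\mathcal V$ are pairwise unlinked. By Step 3 above, $\pi^*V$ splits into rank one connections. By adjunction and irreducibility, $V$ is the direct image of one of them.

Finally, the connections $\pi_*(e^f)$, with $f$ of trace zero, form an algebraic solution. $\square$

From now on $g=0$. Twisting by $e^{\lambda h}$, with $h\in H^0(\mathbb P^1,D)$ very general, we arrange that **all $rK$ coefficients of $Q$ are algebraically independent over $k_0$.**

**Lemma 3.**

(a) *Each component of $\Sigma$ is rational and contains no two linked points.*

(b) *At each point $p$ over $b$, the function $f-f(p)$ is a local parameter.*

(c) *If $\delta Q=0$, then $\delta f$ is constant.*

*Proof.* Given a component, choose $\delta$ so that $\delta f$ has a single simple pole, lying on that component. Then $\delta f$ maps the component isomorphically to $\mathbb P^1$, and (2) gives (a). Over $b$, the derivation acts coefficientwise. The coefficient of the local parameter in $\delta f$ is non-zero, so the same holds for $f$. This is (b). Part (c) follows from (2) and the connectedness of $\Lambda$. $\square$

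## 5. Fronts and their degenerations

Fix $K\ge2$. A *front* with singular set $b\subset\mathbb C$ is a polynomial $\Gamma=\prod_i(w-f_i(x))\in\mathbb C[x,w]$ such that:

- the $f_i'$ are locally bounded on $\mathbb C\setminus b$;
- at $\infty$ we have $f_i=q_i+O(1)$, where $q_i\in x\mathbb C[x]$ has degree $K$, and the $rK$ coefficients of the $q_i$ are algebraically independent over $\mathbb Q(b)$;
- $\Lambda$ is connected.

Lemma 3 applies to fronts, with $D=K\cdot\infty$.

A *lasso* is a loop that follows a path towards a turning point outside $b$, circles it once, and returns by the same path. The path must avoid $b$ and the turning points. A front *carries* $\mathcal S$ if some transport of $\mathcal S$ to the type $(f_i(x_0))$ is fixed by transport along every lasso. A structure carried by a front is called *admissible*.

**Lemma 4.** *The structure $\mathcal S$ of Proposition 2 is carried by a front with singular set $b$ and the same turning points as $f$.*

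*Proof.* Choose a coordinate $x$ over $k_0$ such that $\infty$ is not in $a\cup b$ and is not a turning point. Add a very general constant to $f$, and put $F=f\prod(x-a_j)^{k_j}$. The branches of $F$ are holomorphic and distinct at each $a_j$. Also $F'$ is locally bounded off $b$, and $\Lambda$ is unchanged.

The functions $\delta F$ form a space of dimension at least $rK+1$. Those with no pole at $\infty$ are constant, because $\Lambda$ is connected. So the polar parts of $\delta F$ at $\infty$ are arbitrary. This means that the polar coefficients of $F$ are algebraically independent.

Multiplying $f$ by a scalar function only shifts $\theta$. A lasso can be moved off $a$, and then it has winding number zero about each $a_j$. It is contractible in $C^\circ$, so it fixes $\mathcal S$ by Proposition 2(d). $\square$

**Proposition 5.** *Let $\Gamma$ carry $\mathcal S$, and let $I$ be a cluster, possibly the set of all indices. Then $\mathcal S_I$ is carried by a front $\Gamma_I$ with singular set $\{0\}$.*

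*The front $\Gamma_I$ is a limit of the sheets indexed by $I$ in a sequence of deformations $\Gamma_N$ of $\Gamma$ with singular sets $b/N$. These deformations preserve the topological type of $\Sigma\to\mathbb P^1$ and the multiplicities of the turning points.*

*Proof.* **Step 1: the sequence.** Normalise all fronts so that the polynomial $\sum f_i$ has constant term $0$. By Lemma 3(c), the coefficients of $\Gamma$ are algebraic over $k_0(q)$.

So $\Gamma$ extends to a family over a finite covering of a Zariski open set $O$ of polar parts. We take $O$ defined over $k_0$, and so small that the turning points and the points of $b$ move without collisions. Members over generic points are Galois conjugates of $\Gamma$, so they are fronts. Invariance under lassos persists along paths in $O$, and any path of configurations can be approximated by the leading coefficients of a path in $O$.

Fix generic $q_1,\dots,q_r$, with leading coefficients $v_i$. Put $u_i=0$ for $i\in I$, and choose distinct non-zero $u_l\in k_0$ for $l\notin I$. Deforming and rescaling $x$, we obtain for each large integer $N$ a front $\Gamma_N$ with singular set $b/N$ and polar parts
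$$q_i+Nu_ix^K .$$
We choose the paths so that $\Gamma_N$ carries $\mathcal S$, and the cluster $I$ at infinity has minor a fixed transport of $\mathcal S_I$.

**Step 2: two limits.** Fix a small $\kappa>0$. For $Z\ge1$ put $\sigma=Z^{1/K}$ and $\tau=(Z/N)^{1/K}$. Let $Z=Z_N\ge1$ be the least number such that:

(i) $|f_l/(Nx^K)-u_l|\le\kappa$ for all $l$ and all $|x|\ge\tau$;

(ii) $|f_i/x^K-v_i|\le\kappa$ for all $i\in I$ and all $|x|\ge\sigma$.

By (i), the sheets in $I$ are separated from the others on $|x|\ge\tau$, so their symmetric functions are holomorphic there. For $i\in I$, the functions $f_i/Z$ are uniformly bounded on $|x|=\tau$ and on $|x|=\sigma$. By the maximum principle they are uniformly bounded in between.

After passing to a subsequence, the unordered tuples
$$\bigl(f_l(\tau X)/Z\bigr)_{\text{all }l}\qquad\text{and}\qquad\bigl(f_i(\sigma X)/Z\bigr)_{i\in I}$$
therefore converge locally uniformly, on $\mathbb C$ and $\mathbb C^*$ respectively. Call the limits $f^{\rm in}$ and $f^{\rm out}$. Both are integral over $\mathbb C[X]$.

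The derivatives converge too, locally uniformly on $\mathbb C^*$. To see this, arrange that the branch points converge. On a small circle avoiding their limits, Cauchy's estimate applies. Inside the circle the symmetric functions of the $f_i+cf_i'$, for $c\in\mathbb C$, are holomorphic, because $b/N=o(\tau)$.

At infinity, $f_l^{\rm in}=u_lX^K+O(1)$. For $l\notin I$ this follows from the prescribed polar parts. For $l\in I$ it follows from the bound on $\tau\le|x|\le\sigma$. By Lemma 1,
$$f_l^{\rm in}=u_lX^K+c_l,\qquad \sum c_l=0.\tag{3}$$

**Step 3: labels.** From $\Lambda(\Gamma_N)$ remove the sheets outside $I$ over $|x|>\tau$, and the sheets in $I$ over $|x|>\sigma$. These are disjoint discs without linked points, so the remainder $\Lambda'$ is connected.

Fix a small $\varepsilon>0$. Choose a continuous cut-off $\beta$ equal to $0$ on $|x|\le\varepsilon\tau/2$ and to $1$ on $|x|\ge\varepsilon\tau$. The function
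$$G=\bigl(f-\beta xf'/K\bigr)/Z$$
is continuous on $\Lambda'$. Let $\Lambda''$ be the part of $\Lambda'$ over $|x|\le\varepsilon\sigma$. We claim that on $\Lambda''$ the function $G$ is as close as we like to the finite set $\{c_l\}$, for $\varepsilon$ small and $N$ large.

Over $|x|\le\tau$ this follows from (3). On $\tau\le|x|\le\sigma$, the symmetric functions of $(G_i)_{i\in I}$ are holomorphic and uniformly bounded. Near the inner boundary they converge to those of $(c_i)_{i\in I}$. Their Laurent expansions show that they differ from these constants by $o(1)+O(|x|/\sigma)$. This proves the claim.

So each connected component of $\Lambda''$ has a *label* in $\{c_l\}$. The same estimate holds for the $f_i/Z$. In particular, the values of $f^{\rm out}$ at $0$ are the $c_i$, $i\in I$.

**Step 4: $Z$ is bounded.** Otherwise, along a subsequence $f_i^{\rm out}=v_iX^K+O(1)$, and Lemma 1 gives $f_i^{\rm out}=v_iX^K+c_i$. Then $G$ is close to $\{c_l\}$ on all of the connected space $\Lambda'$. So the $c_l$ are all equal, and they vanish by (3). But then (i) and (ii) hold with $Z/2$ for large $N$, contradicting minimality.

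We may therefore assume that $Z$ converges. Then the $(f_i)_{i\in I}$ converge to the roots of a polynomial $\Gamma_I$, with polar parts $q_i$ and with derivatives locally bounded on $\mathbb C^*$.

**Step 5: conclusion.** Suppose $\Lambda(\Gamma_I)$ had two non-empty open and closed parts. Over $\mathbb C^*$ their images under $(x,f,f')$ are disjoint. So for large $N$ they divide the portion of $\Lambda'$ over $\varepsilon\sigma\le|x|\le\sigma$ in two. Their sets of values at $0$ are also disjoint, so the labels extend this division over $\Lambda''$. This contradicts the connectedness of $\Lambda'$. Hence $\Gamma_I$ is a front.

For large $N$, a given lasso of $\Gamma_I$ is a product of lassos of $\Gamma_N$, and $I$ remains a cluster along it. It fixes $\mathcal S$, hence also $\mathcal S_I$. $\square$

The inner limit (3) controls how one more sheet can be attached.

**Lemma 6.** *In Proposition 5, let $I=\{1,\dots,r-1\}$. Let $J_1,\dots,J_p$ be the classes of sheets of $\Gamma_I$ with the same value at $0$. After transport and renumbering of the classes, the block multipliers satisfy, for all $\alpha\ne1$ and all directions,*
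$$m_{r,J_\alpha}=0,\quad m_{J_\alpha,r}=0,\quad m_{r,J_1}m_{J_1,J_\alpha}=0,\quad m_{J_\alpha,J_1}m_{J_1,r}=0.$$
*The minors on the $J_\alpha$ are transports of those for $\Gamma_I$ near $0$.*

*Proof.* Transport along a general ray from infinity to the scale $|x|=\tau$. By Step 3 above, the $J_\alpha$ remain clusters between the two scales. We obtain a coarse structure, independent of $N$ for large $N$. It has fixed blocks at the $c_i$ and one moving point $z_r=u_rX^K+c_r$. Since $\Lambda'$ is connected, $c_r$ is the position of one of the blocks, which we call $J_1$.

Consider a loop in which $z_r$ approaches another block $J_\alpha$, circles it and returns, avoiding all blocks. It lifts to a loop that is contractible in $\{X\ne0\}$. So it fixes the coarse structure. This remains true after we perturb the blocks so that no three are collinear.

By the two-block case of §2, $m_{r,J_\alpha}$ and $m_{J_\alpha,r}$ vanish when $z_r$ is near $J_\alpha$, whatever path it took to get there. Sliding $z_r$ along a segment shows that they vanish in every position.

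By (S2), the remaining multipliers are then constant as $z_r$ moves. Finally, let $z_r$ cross the ray on which $J_1$ lies between $z_r$ and $J_\alpha$, after any number of turns about $J_1$. The jumps of $m_{r,J_\alpha}$ and $m_{J_\alpha,r}$ must vanish. These jumps are the two stated products. $\square$

**Corollary 7.** *Let $\mathcal S$ be irreducible and admissible, and let $I$ be a proper cluster with $|I|\ge2$. Suppose that $\mathcal S_I$ is irreducible, or is non-split of rank two. Then $\mathcal S_I$ is carried by a front with singular set $\{0\}$ for which $0$ is a turning point.*

*Proof.* Let $A=\{i\in I: m_{ij}\ne0\text{ for some }j\in I\}$. Under either hypothesis, $A$ is non-empty, closed in $I$, and unchanged by transport.

Suppose the conclusion fails. For $l\notin I$, slide $z_l$ towards $I$ until $I\cup\{l\}$ is a cluster. Its minor is admissible by Proposition 5. In Lemma 6 for this minor, all classes are singletons, so $m_{li}=0$ for $i\in A$. Thus $A$ is closed in $I\cup\{l\}$ for every $l$, and hence closed in $\mathcal S$. This contradicts irreducibility. $\square$

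## 6. Classification of admissible structures

**Lemma 8.** *Let a rank two front with singular set $\{0\}$ carry a non-split structure, and put $\Delta=(f_1-f_2)^2$. Then one of the following holds.*

- *$K=3$, $\Delta$ has two non-zero triple roots, and the structure is $A_2$.*
- *$K=2$, $\Delta$ has a non-zero triple root and a simple root at $0$, and the structure is $A_2$.*
- *$K=2$, $\Delta$ has a non-zero quadruple root, and the structure has period $4$.*

*Proof.* The polynomial $\Delta$ has degree $2K$. Its non-zero roots are multiple, because $f'$ is locally bounded. There are at least $K-1$ distinct non-zero roots, because the polar part of $\sqrt\Delta$ has $K$ independent coefficients.

A non-zero root of multiplicity $d$ forces period $d$. Since the structure is not split, $d\ge3$. Thus $3(K-1)\le2K$, and the list follows. $\square$

**Proposition 9.** *An irreducible admissible structure of rank at least $2$ is, up to transport, one of the following:*

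- *$A_2$, with $K=3$;*
- *Weber, $A_2$, $T_\pm$, $A_3$ or $D_4(a_1)$, with $K=2$.*

*For a front with singular set $\{0\}$ carrying it, the discriminant vanishes at $0$ to order $1$ for $A_2$ and $A_3$ with $K=2$. It does not vanish at $0$ in the other cases.*

*Proof.* Any pair $\{i,j\}$ can be made a cluster without changing $m_{ij}$ or $m_{ji}$. So Proposition 5 and Lemma 8 apply to every pair in every transport. Some pair is non-split, hence $K\le3$.

Suppose $K=3$, or that some non-split pair has period $4$. Then $0$ is not a turning point of any front with singular set $\{0\}$ carrying that pair. Corollary 7 gives $r=2$.

It remains to treat $K=2$ when every pair in every transport is split or $A_2$. This property passes to minors. The multipliers are then $2\pi$-periodic, and for each pair either both vanish or $m_{ij}m_{ji}=-1$. Irreducibility means that the graph of non-zero multipliers is connected.

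Let $M=S_+S_-$ be the product of the Stokes factors over a full turn. By periodicity, it is an automorphism of $L$ taking the structure to its shift by $2\pi$. Its conjugacy class is invariant under transport.

**Step 1: behaviour at $0$.** Let a front with singular set $\{0\}$ carry such an irreducible structure. The two sheets of an $A_2$ pair lie on the same component of $\Sigma$, because in Proposition 5 a loop around the triple root exchanges them. So $\Sigma$ is irreducible.

By Lemma 3, distinct points over $0$ have distinct values of $f$. Moreover, the sheets through a point of ramification index $\rho$ form, to first order, a regular $\rho$-gon.

A small loop about $0$ equals a large circle up to lassos. So it acts on the structure as $h=M^{\pm2}$. It fixes the coarse structure and rotates each $\rho$-gon by $2\pi/\rho$. Using a basis adapted to a half-turn, we obtain the following.

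- If all $\rho=1$, then $h$ is an automorphism of the structure, hence scalar.
- If some $\rho\ge2$, then $h$ moves the smallest line in the flag of that minor, so $h$ is not scalar.
- If $\rho=2$, then $h^{\pm1}$ sends $\ell_p$ to $\ell_{p+1}$ in that minor.
- If $\rho=r=3$, then $h^{\pm1}$ sends a flag $\langle e_1\rangle\subset\langle e_1,e_2\rangle$ to $\langle e_2\rangle\subset\langle e_2,e_3\rangle$. So $h$ has a cyclic vector.

In particular, *$0$ is a turning point if and only if $M^2$ is not scalar.*

We also record a formula. If $S_+=1+U$ and $S_-=1-U^T$ with $U^2=0$, then
$$M+M^{-1}=2-UU^T-U^TU.\tag{4}$$

**Step 2: rank three.** Suppose some pair is split in some transport. Make it a cluster $\{1,2\}$, and normalise $m_{13}=m_{23}=1$. This is $A_3$. By (4), $M^2$ is conjugate to $\mathrm{diag}(1,-1,-1)$.

By Step 1, the ramification indices over $0$ are $2$ and $1$, so the discriminant has a simple zero. Since $h^2=1$, the minor on the two ramified sheets has period $2$ and is split.

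Now suppose no pair is ever split. Place $z_1,z_2,z_3$ almost on a line, with $m_{12}=m_{23}=1$ and $m_{13}=t$, so that
$$S_+=(1+E_{23})(1+tE_{13})(1+E_{12}),\qquad S_-=(1-E_{32})(1-t^{-1}E_{31})(1-E_{21}).$$
Moving $z_2$ across the segment reverses the order of the factors. The new multipliers are $m_{13}=t-1$ and $m_{31}=1-t^{-1}$. Their product must be $-1$, so $t^2-t+1=0$. This is $T_\pm$.

In this case $S_-S_+-t$ has rows $w,\,-tw,\,t^2w$, where $w=(t^{-1},1,t)$. It has rank one and trace $-2t$. Hence $M^2=t^2$ is scalar. Also $\operatorname{tr}M=t$, which distinguishes $T_+$ from $T_-$.

**Step 3: rank at least four.** Start with an $A_2$ pair. By connectedness of the graph, we can slide in further points one at a time, obtaining irreducible clusters of sizes $3$ and $4$. By Corollary 7 and Steps 1 and 2, the first of these is $A_3$.

Apply Lemma 6 to the second. By Step 2 the classes are $\{1,2\}$ and $\{3\}$, with $m_{12}=0$. Hence $m_{13}m_{23}\ne0$. If $J_1=\{3\}$, then sheet $4$ would split off. So $J_1=\{1,2\}$, and
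$$m_{43}=0,\qquad m_{41}m_{13}+m_{42}m_{23}=0.$$
By irreducibility, $m_{41}$ and $m_{42}$ are both non-zero. After diagonal conjugation and renumbering, this is $D_4(a_1)$.

For $D_4(a_1)$ we have $U^2=0$ and $UU^T+U^TU=2$, so $M^2=-1$ by (4). By Step 1 and Corollary 7, this cluster cannot be proper. Hence $r=4$. $\square$

## 7. Completeness and uniqueness in genus zero

Let $\mathcal S$ be the structure of Proposition 2. A monodromy-invariant substructure of $\mathcal S$ gives a subconnection of $V$, by Proposition 2(d) and the irregular Riemann–Hilbert correspondence. The sum of the minimal substructures is invariant. Hence $\mathcal S$ is a direct sum of irreducible blocks, permuted transitively by the monodromy.

The blocks define a connected cover $\varpi:C'\to\mathbb P^1$, unramified over $C^\circ$, through which $\Sigma$ factors. So $\varpi$ is also unramified over $a$, and $C'$ is rational by Lemma 3(a). The tautological block is a subconnection $V'\subset\varpi^*V$. We have $V=\varpi_*V'$, and $V'$ is irreducible.

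**Trivial Stokes matrices.** The blocks have rank one exactly when the Stokes matrices are trivial. This gives one direction of Theorem (2).

Conversely, a rank one connection on $\mathbb P^1$ has a horizontal section $e^{f(z)}\prod(z-p)^{\mu_p}$. Vary the cover in its Hurwitz space and vary the polar parts of $f$, keeping the $\mu_p$ fixed. The direct images form an algebraic solution. This proves (2).

**Non-trivial Stokes matrices.** Now let $K\ge2$, and suppose the blocks have rank at least two. By (F), $V'$ belongs to a scaling family. Its exponents are algebraically independent over $k_0$, its Stokes structure is irreducible, and its total Poincaré rank is $K\deg\varpi$.

Lemma 4 and Proposition 9 give $K\deg\varpi\le3$. So $\deg\varpi=1$, and $\mathcal S$ is one of the structures in Proposition 9.

In every case there is an automorphism $M$ of $L$, unique up to a scalar, that takes $\mathcal S$ to its shift by $2\pi$. For the Weber type it is the projective involution $\ell_p\mapsto\ell_{p+2}$. A loop about $a_j$ rotates $(f_i)$ through $k_j$ full turns. With the appropriate orientation, its monodromy is therefore a scalar multiple of $M^{k_j}$.

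**The Fuchsian points.** Apply Proposition 5 with $I$ the set of all indices. By Proposition 9, the discriminant of the limit vanishes at $0$ to order $0$ or $1$.

In the first case no point of $b$ is a turning point. In the second case exactly one is, because turning points outside $b$ are multiple zeros of the discriminant. At a point of $b$ that is not a turning point, the monodromy is an automorphism of $\mathcal S$, hence scalar. At the remaining point, the relation in $\pi_1(C^\circ)$ gives a scalar multiple of $M^{-2}$. Together with (4), this gives the values of $n$ and the last column of the table.

**Uniqueness.** Join a base point to each $a_j$ by disjoint paths. The Stokes structure of $V$ at $a_j$, viewed on $L$, is a transport of $\mathcal S$.

Moving the leading coefficients at $a_j$ isomonodromically transports this structure. It changes neither the local system nor the structures at the other poles. So at some point of the leaf, all these structures equal $\mathcal S$ in its normal form.

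There the monodromy and Stokes data are determined by $\mathcal S$, up to the scalar factors in the local monodromies. Two choices of these scalars differ by a rank one twist. This proves completeness and uniqueness in Theorem (3).

## 8. Existence

**Rank two.** These solutions are known [DL]. Write $D(x)$ for an equation of the divisor $D$, and let $\ell$ be linear and $p$ quadratic. In the order of the table, the solutions are the pull-backs of Airy's equation by $p/D^{2/3}$, of Weber's equation by $\ell/D^{1/2}$, and of Airy's equation by $x^{1/3}\ell/D^{2/3}$.

For higher rank we use the following criterion. Suppose we have a flat family in which $Q$ is general, and in which $\Sigma$ is irreducible and branched somewhere outside $b$.

By (F), a subconnection would give a Galois-stable subset of the $f_i$, so the fibres are irreducible. The Stokes matrices are non-trivial, since otherwise §7 would give $\Sigma=C'$, which is branched only over $b$. After removing the trace of $Q$ by a twist, the family therefore appears in the table. There are at most three poles, so their positions have no moduli.

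**Type $A_3$.** Take $D(x)=1$ for the partition $(2)$, and $D(x)=x-1$ for $(1,1)$. In both cases $\infty$ is an irregular pole. Consider the Gauss–Manin connection of
$$\int e^{W}dz,\qquad W=\frac{x^2z^4+x\,\ell_1(x)z^2+x\,\ell_2(x)z+p(x)}{D(x)},$$
with $\ell_1,\ell_2$ linear and $p$ quadratic.

Rescaling $z$ identifies it locally, up to a twist, with a pull-back of the rank three connection of the Pearcey integral $\int e^{z^4+\alpha z^2+\beta z}dz$. So it is smooth off $D$ and $x=0$. It is regular singular at $x=0$, because $\alpha=\ell_1/D^{1/2}$ and $\beta=x^{1/2}\ell_2/D^{3/4}$.

By stationary phase, the $f_i$ are the critical values of $W$. The coefficients of $z^2,z,1$ in the numerator have arbitrary jets along $D$. The critical values of a general quartic are local coordinates on the space of these coefficients, since the Jacobian is a Vandermonde determinant. So $Q$ is general.

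The curve $\Sigma$ is $4xz^3+2\ell_1z+\ell_2=0$. It is irreducible of degree $3$ over the $x$-line. Of its total ramification $4$, exactly $1$ lies over $x=0$. The criterion applies. Since $0$ is a turning point, the type is $A_3$.

**Types $T_\pm$ and $D_4(a_1)$.** Over the Weyl algebra in the variables $z,y$, define modules by generators and relations:
$$\begin{aligned}\mathcal N_3:&\quad\phi_{yy}=zy\phi,\quad 3z\phi_z=y\phi_y-\phi,\quad 3\phi_{zy}=y^2\phi;\\ \mathcal N_4:&\quad\phi_y=z\psi,\quad 2\phi_z=y\psi,\quad\psi_{yy}=zy\phi,\quad 2\psi_{zy}=y^2\phi.\end{aligned}$$

Both modules are non-zero. The first system has the solution $\phi=z^{-1/3}\mathrm{Ai}(yz^{1/3})$. The second has the solution $\phi=Y(yz^{1/2})$, $\psi=z^{-1/2}Y'(yz^{1/2})$, where $Y'''(X)=XY(X)$. Both systems are invariant under $(z,y)\mapsto(-z,-y)$.

Use the Bernstein filtration, with the generators in degree $0$. Let $\zeta,\eta$ be the symbols of $\partial_z,\partial_y$. The symbols of the relations define modules of generic multiplicity one on the cones
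$$\begin{aligned}Y_3:&\quad(z,\eta,y,3\zeta)=(\alpha^3,\alpha^2\beta,\alpha\beta^2,\beta^3),\\ Y_4:&\quad(z,\eta,y,2\zeta)=(\alpha^4,\alpha^3\beta,\alpha\beta^3,\beta^4).\end{aligned}$$
For $\mathcal N_3$, the symbols are the equations of the twisted cubic. For $\mathcal N_4$, asking that $(\phi,\psi)=(\alpha,\beta)$ solve the symbol equations gives $Y_4$. Where $z\ne0$, that symbol module is cyclic, with the reduced equations $2z\zeta=y\eta$ and $\eta^3=z^2y$. By Bernstein's inequality, $\mathcal N_d$ has characteristic cycle $Y_d$.

Now change the generators of the Weyl algebra by a general $\gamma\in\mathrm{Sp}_4$, and call the new coordinates $u,v$. The map $(u,v):Y_d\to\mathbb C^2$ is finite of degree $d$. So $\mathcal N_d$ is finite over $\mathbb C[u,v]$, and is a flat bundle of rank $d$ on all of $\mathbb C^2$.

The quadratic elements of the Weyl algebra form a copy of $\mathfrak{sp}_4$, whose adjoint action is the derivative of the action of $\mathrm{Sp}_4$. Hence $d-d\gamma\,\gamma^{-1}$ makes this family flat in $\gamma$ as well.

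The cone $Y_d$ is Lagrangian. It is therefore the graph of $dF$ for a $d$-valued function $F(u,v)$, homogeneous of degree $2$. Varying $\gamma$ by a quadratic Hamiltonian $H$ changes $F$ by $\pm H|_{Y_d}$. Quadrics restrict onto all forms of degree $2d$ in $\alpha,\beta$, because
$$\{0,1,2,3\}+\{0,1,2,3\}=\{0,\dots,6\},\qquad\{0,1,3,4\}+\{0,1,3,4\}=\{0,\dots,8\}.$$
So for $D=u^2$ or $D=uv$, the polar parts of the algebraic function $f=F/D$ of $v/u$ are general.

The filtration gives a lattice along the line at infinity, on which the leading terms of $\partial_u,\partial_v$ act by their symbols. Where the branches of $F$ are distinct, the exponents are therefore these branches (up to an overall sign), plus terms of degree one. The degree one terms vanish, by the symmetry $(u,v)\mapsto(-u,-v)$.

Restrict to $\{D(u,v)=1\}$ and descend to its quotient by $\pm1$, which is $\mathbb P^1\setminus\{D=0\}$. We obtain an algebraic solution of rank $d$, with $b=\emptyset$ and partition $(2)$ or $(1,1)$.

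Its curve $\Sigma=\mathbb P(Y_d)$ is irreducible of degree $d>1$, hence branched. By the criterion, $d=4$ gives $D_4(a_1)$, and $d=3$ gives one of $T_\pm$. Duality inverts the eigenvalues $t,t,-t$ of $M$, so the dual solution gives the other. This completes the proof of the Theorem. $\blacksquare$
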